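# An elementary proof of the Hörmander–Mihlin theorem for group von Neumann algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Junge–Mei–Parcet multiplier theorem for finite-dimensional cocycles. It covers every discrete group, uses $\lfloor n/2\rfloor+1$ derivatives, and includes complete boundedness and the BMO endpoint. Hardy's inequality shows that a Mihlin multiplier increases the gradient form of the Poisson semigroup by at most a constant factor. The $L_p$ bound then follows by differentiating $\tau(X^p)$ along the semigroup, for a suitable tridiagonal matrix $X$. The version with one lift and $\varepsilon$-decay follows from the Sobolev embedding, and holds also for $p=1$ and $p=\infty$.

## 1. Introduction

### The theorem

Let $G$ be a discrete group with left regular representation $\lambda$, group von Neumann algebra $\mathcal LG$ and trace $\tau_G$. A symbol $m:G\to\mathbb C$ defines the Fourier multiplier $T_m\lambda(g)=m(g)\lambda(g)$.

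Let $b:G\to\mathbb R^n$, $n\ge1$, be a cocycle. This means that $b(gg')=b(g)+\alpha_gb(g')$ for a homomorphism $\alpha:G\to O(n)$. The lengths $\psi$ with $\dim\mathcal H_\psi=n$ considered in [JMP1] are of the form $\psi=|b|^2$. Put
$$k=\lfloor n/2\rfloor+1,\qquad \|\mu\|_{\mathrm M}=\max_{|\beta|\le k}\ \sup_{\xi\ne0}|\xi|^{|\beta|}|\partial^\beta\mu(\xi)|,$$
where $\mu:\mathbb R^n\to\mathbb C$ is of class $C^k$ away from $0$. With $S_t=T_{e^{-t\psi}}$ and $|f|^2=f^*f$, put
$$\|f\|_{\mathrm{BMO}^c}=\sup_{t>0}\big\|S_t|f|^2-|S_tf|^2\big\|_\infty^{1/2},\qquad \|f\|_{\mathrm{BMO}}=\max\{\|f\|_{\mathrm{BMO}^c},\|f^*\|_{\mathrm{BMO}^c}\}.$$

Junge, Mei and Parcet state their main result in two forms, Theorem A and Theorem 3.4 of [JMP1]. We prove both.

**Theorem 1** (Theorem A of [JMP1], with the endpoints added). *Let $m=\mu\circ b$, and suppose that for some $B,\varepsilon>0$,*
$$|\partial^\beta\mu(\xi)|\le B\min\{|\xi|^{-|\beta|+\varepsilon},|\xi|^{-|\beta|-\varepsilon}\}\qquad(\xi\neq0,\ |\beta|\le k).$$
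*Then $m$ is a coefficient of a unitary representation of $G$, and for every $1\le p\le\infty$,*
$$\|T_m:L_p(\mathcal LG)\to L_p(\mathcal LG)\|_{cb}\le|m(e)|+C_{n,\varepsilon}B.$$

**Theorem 2** (Theorem 3.4 and Remark 3.5 of [JMP1]). *Suppose that $m(g)=\mu_1(b(g))=\mu_2(b(g^{-1}))$ for all $g$, with $\|\mu_1\|_{\mathrm M},\|\mu_2\|_{\mathrm M}\le B$. Then*

*(a) $\|T_m:L_p(\mathcal LG)\to L_p(\mathcal LG)\|_{cb}\le|m(e)|+C_{n,p}B$ for $1<p<\infty$;*

*(b) $\|T_m:\mathcal LG\to\mathrm{BMO}\|_{cb}\le C_nB$.*

In [JMP1] the second lift is taken along the right cocycle $b_2$ of $\psi$. This is the same hypothesis. Indeed, the families $(b_2(g))_g$ and $(b(g^{-1}))_g$ have the same Gram matrix $\frac12(\psi(g)+\psi(g')-\psi(gg'^{-1}))$, so they differ by an orthogonal map.

### Previous proofs

The proof in [JMP1] embeds $\mathcal LG$ in a crossed product of the Bohr compactification of $\mathbb R^n$. It then uses a de Leeuw theorem for BMO, operator-valued Calderón–Zygmund estimates, an $H_1$–BMO duality and the interpolation theorem of [JM]. That interpolation theorem rests on Markov dilations and noncommutative martingale theory. The proof of Theorem A also needs semigroup Hardy spaces.

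A second route to $L_p$ bounds, under Sobolev-type conditions, is given in [JMP2]. It uses dimension-free Riesz transform estimates, a Khintchine inequality for crossed products, and the Littlewood–Paley inequalities of [JMP1]. It does not give the BMO bound.

The analogous theorem for Schur multipliers is due to Conde-Alonso, González-Pérez, Parcet and Tablate [CGPT]. Tian [T] proved its weak $(1,1)$ endpoint using Cuculescu's projections and dyadic grids.

The simplest arguments I know in this area are the following two.

- González-Pérez, Parcet, Pérez García and Ricard [GPPR] derive the Schur multiplier theorem from triangular truncation, the noncommutative Khintchine inequalities and a Littlewood–Paley decomposition. Schur bounds transfer to Fourier multipliers on amenable groups, but not on all groups [GPPW].
- Mei [M] uses Hardy's inequality to show that, in dimension one, Mihlin multipliers increase Poisson variances by at most a constant factor. This gives the BMO bound directly. His $L_p$ bounds still use the interpolation theorem of [JM]. He announces extensions to the heat semigroup and to higher dimensions.

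### What is new

The main contribution is the passage to $L_p$ in Section 5, and in particular Lemma 7. It takes about a page. It uses no BMO interpolation, martingale, Khintchine, maximal or Littlewood–Paley inequality, no Hilbert transform, and no transference.

Its input is the gradient inequality of Section 4, an infinitesimal form of Mei's variance inequality, which we prove in every dimension. The proof of Theorem 1 in Section 3, with its extension to $p=1,\infty$, is also new as far as I know.

From noncommutative $L_p$ theory we use only the triangle inequality, density of polynomials for $p<\infty$, the duality $L_p^*=L_{p'}$ for $p<\infty$, and Riesz–Thorin interpolation between $L_p$ spaces; see [PX]. No result of the papers discussed above is used.

## 2. Preliminaries

We work in $M_N\otimes\mathcal LG$ with the trace $\tau=\mathrm{Tr}\otimes\tau_G$. A *polynomial* is a finite sum $f=\sum_gf_g$ with $f_g\in M_N\otimes\lambda(g)$, and we write $T_mf=\sum_gm(g)f_g$. We call $f$ *centered* if $f_g=0$ whenever $b(g)=0$.

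All constants will be independent of $N$, $G$ and $b$. Independence of $N$ is complete boundedness. The formulation in [JMP1], that $T_m\otimes\mathrm{id}$ is bounded on $L_p(\mathcal L(G\times H))$ for every discrete $H$, follows by using the cocycle $(g,h)\mapsto b(g)$.

The group acts on $\mathbb R^n$ by the Euclidean motions $g\cdot\xi=\alpha_g\xi+b(g)$, and $b(g)=g\cdot0$. Hence
$$|b(g^{-1}g')|=|b(g')-b(g)|,\qquad |b(g^{-1})|=|b(g)|.\tag{1}$$
We also note that
$$(T_mf)^*=T_{m^\dagger}(f^*),\qquad\text{where } m^\dagger(g)=\overline{m(g^{-1})}.\tag{2}$$
Inner products are linear in the second variable. We often use that $\tau(xy)\ge0$ when $x,y\ge0$.

The next lemma is classical; see [DH].

**Lemma 3.** *Let $m(g)=\langle v,\pi(g)w\rangle$ for a unitary representation $\pi$. Then $T_m$ has norm at most $\|v\|\|w\|$ on $L_p(M_N\otimes\mathcal LG)$ for $1\le p\le\infty$. If $v=w$, then $T_m$ is a positive map.*

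*Proof.* The unitary $W(\delta_g\otimes\zeta)=\delta_g\otimes\pi(g)\zeta$ satisfies $W(\lambda(g)\otimes1)W^*=\lambda(g)\otimes\pi(g)$. So $T_mf$ is obtained from $W(f\otimes1)W^*$ by applying the functional $\langle v,\,\cdot\,w\rangle$ to the last factor. This proves positivity and the case $p=\infty$. The adjoint $T_{\bar m}$ comes from the conjugate representation, which gives $p=1$. Interpolation gives the rest. ∎

For example, $1_{\{b=0\}}(g)=\langle\delta_0,\delta_{g\cdot0}\rangle$ is a coefficient of the permutation representation on $\ell_2(\mathbb R^n)$. Thus $E=T_{1_{\{b=0\}}}$ is a contraction on every $L_p$.

## 3. Proof of Theorem 1

The argument is an equivariant form of Bernstein's theorem on absolutely convergent Fourier integrals.

Give the Sobolev space $H^k(\mathbb R^n)$ the norm $\|(1+|y|^2)^{k/2}\hat\phi\|_2$. This norm is invariant under Euclidean motions, so $(\pi(g)\phi)(\xi)=\phi(g^{-1}\cdot\xi)$ defines a unitary representation of $G$ on $H^k$.

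Since $k>n/2$, evaluation at $0$ is continuous on $H^k$. So there is $\kappa\in H^k$, depending only on $n$, with $\phi(0)=\langle\bar\phi,\kappa\rangle$ for all $\phi$. Therefore
$$\phi(b(g))=(\pi(g^{-1})\phi)(0)=\langle\bar\phi,\pi(g)\kappa\rangle.\tag{3}$$

Choose a smooth $\chi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Put $\phi_j(\xi)=\chi(\xi)\mu(2^j\xi)$. The hypothesis and the Leibniz rule give $\|\phi_j\|_{H^k}\le C_{n,\varepsilon}B\,2^{-\varepsilon|j|}$. Moreover,
$$m=m(e)1_{\{b=0\}}+\sum_{j\in\mathbb Z}\phi_j\circ(2^{-j}b).$$

Each $2^{-j}b$ is a cocycle. By (3), the $j$-th term is therefore a coefficient $\langle v_j,\pi_j(\cdot)w_j\rangle$, and we may normalize so that $\|v_j\|^2=\|w_j\|^2=\|\kappa\|\,\|\phi_j\|_{H^k}$. Taking the direct sum of all the representations, we get $m=\langle v,\pi(\cdot)w\rangle$ with
$$\|v\|\|w\|\le|m(e)|+\|\kappa\|\sum_j\|\phi_j\|_{H^k}\le|m(e)|+C'_{n,\varepsilon}B.$$
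Lemma 3 finishes the proof. ∎

## 4. The gradient inequality

Let $A=T_{|b|}$, and let $P_t=T_{e^{-t|b|}}$ be the Poisson semigroup. The functions $e^{-t|\xi|}$ and $e^{-t|\xi|^2}$ are the Fourier transforms of the probability densities
$$\rho_t(y)=c_n\,t\,(t^2+|y|^2)^{-(n+1)/2},\qquad\gamma_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/4t}.$$
By (1), $e^{-t|b|}$ and $e^{-t|b|^2}$ are thus positive definite on $G$, and so have the form $\langle v,\pi(\cdot)v\rangle$ with $\|v\|=1$. By Lemma 3, $P_t$ and $S_t$ are positive contractions on every $L_p(M_N\otimes\mathcal LG)$.

The *gradient form* of a polynomial $f$ is
$$\Gamma(f)=\tfrac12\big(A(f^*)f+f^*A(f)-A(f^*f)\big).$$
By (1),
$$\Gamma(f)=\sum_{g,g'}K(b(g),b(g'))\,f_g^*f_{g'},\qquad K(\xi,\eta)=\tfrac12(|\xi|+|\eta|-|\xi-\eta|).\tag{4}$$
For a finitely supported function $c:\mathbb R^n\to\mathbb C$, put
$$Q(c)=\sum_{\xi,\eta}K(\xi,\eta)\,\overline{c(\xi)}\,c(\eta).$$

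The following scalar lemma is the only place where the proof of Theorem 2 uses smoothness.

**Lemma 4.** *We have $Q(c)\ge0$ and $Q(\mu c)\le C_n^2\|\mu\|_{\mathrm M}^2\,Q(c)$.*

*Proof.* **Step 1: reductions.** Since $K(0,\cdot)=0$, we may assume $c(0)=0$. Fix a smooth function $\theta$ on $\mathbb R$, supported in $[-1,1]$ and equal to $1$ near $0$.

If $n$ is even, view $\mathbb R^n$ as a hyperplane in $\mathbb R^{n+1}$. This changes neither $k$ nor $Q$. Extend $\mu$ by $(\xi,s)\mapsto\mu(\xi)\theta(s/|\xi|)$, with value $0$ when $\xi=0$. The second factor is smooth and homogeneous of degree $0$ on $\mathbb R^{n+1}\setminus\{0\}$, and $|s|\le|\xi|$ on its support. So $\|\mu\|_{\mathrm M}$ grows by at most a dimensional factor. We may therefore assume
$$n=2k-1.$$

Next multiply $\mu$ by $\theta(|\xi|/R)-\theta(R|\xi|)$. For large $R$ this leaves $\mu c$ unchanged, and $\|\mu\|_{\mathrm M}$ grows by at most a factor independent of $R$. So we may also assume $\mu\in C_c^k(\mathbb R^n\setminus\{0\})$.

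**Step 2: $Q^{1/2}$ is a dual Sobolev norm.** By rotation invariance and homogeneity, there is $a_n>0$ such that
$$|\xi|=2a_n\int_{\mathbb R^n}(1-\cos\langle\xi,y\rangle)\,|y|^{-n-1}\,dy.$$
Since $n+1=2k$, it follows that
$$K(\xi,\eta)=a_n\int(e^{-i\langle\xi,y\rangle}-1)(e^{i\langle\eta,y\rangle}-1)\,|y|^{-2k}\,dy.$$
Here the integral converges absolutely, and the imaginary part of the integrand is odd. Hence
$$Q(c)=a_n\big\||y|^{-k}U\big\|_2^2\ge0,\qquad U(y)=\sum_\xi c(\xi)(e^{i\langle\xi,y\rangle}-1).$$

For $\phi\in H^k$, Fourier inversion gives
$$\sum_\xi c(\xi)(\phi(\xi)-\phi(0))=(2\pi)^{-n}\int\big(|y|^{-k}U\big)\big(|y|^k\hat\phi\big)\,dy.$$
Write $\nabla^j\phi$ for the full tensor of derivatives of order $j$. By Plancherel, $\||y|^k\hat\phi\|_2=(2\pi)^{n/2}\|\nabla^k\phi\|_2$. The functions $|y|^k\hat\phi$ with $\phi\in H^k$ are dense in $L_2$, since they include every $L_2$ function that vanishes near $0$. Also, $C_c^k(\mathbb R^n)$ is dense in $H^k$. So for a constant $a_n'>0$,
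$$Q(c)^{1/2}=a_n'\sup\Big\{\Big|\sum_\xi c(\xi)(\phi(\xi)-\phi(0))\Big|:\ \phi\in C_c^k(\mathbb R^n),\ \|\nabla^k\phi\|_2\le1\Big\}.\tag{5}$$

**Step 3: Hardy's inequality.** Let $\phi\in C_c^k(\mathbb R^n)$ and $\phi_0=\phi-\phi(0)$. The function $\mu\phi_0$ lies in $C_c^k(\mathbb R^n)$ and vanishes at $0$. Testing $\mu c$ against $\phi$ in (5) is the same as testing $c$ against $\mu\phi_0$. It thus suffices to prove
$$\|\nabla^k(\mu\phi_0)\|_2\le C_n\|\mu\|_{\mathrm M}\|\nabla^k\phi\|_2.\tag{6}$$

By the Leibniz rule, the left side is at most $C_n'\|\mu\|_{\mathrm M}\sum_{j=0}^kJ_j$, where
$$J_j^2=\int_{\mathbb R^n}|\xi|^{2j-2k}|\nabla^j\phi_0|^2\,d\xi=\int_{S^{n-1}}\int_0^\infty|\nabla^j\phi_0(r\omega)|^2\,r^{2j-2}\,dr\,d\omega.$$
Fix $j<k$ and $\omega$, and put $F(r)=\nabla^j\phi_0(r\omega)$. If $j=0$, then $|F(r)|=O(\min\{r,1\})$. If $j\ge1$, then $F$ is bounded and vanishes for large $r$. In both cases the inner integral is finite, and we can integrate by parts without boundary terms:
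$$\int_0^\infty|F|^2r^{2j-2}dr=\frac{-2}{2j-1}\,\mathrm{Re}\int_0^\infty\langle F,F'\rangle r^{2j-1}dr\le2\Big(\int_0^\infty|F|^2r^{2j-2}dr\Big)^{\frac12}\Big(\int_0^\infty|F'|^2r^{2j}dr\Big)^{\frac12}.$$
Since $|F'(r)|\le|\nabla^{j+1}\phi_0(r\omega)|$, this gives $J_j\le2J_{j+1}$. As $J_k=\|\nabla^k\phi\|_2$, inequality (6) follows. ∎

**Corollary 5.** *For every polynomial $f$,*
$$\Gamma(f)\ge0\qquad\text{and}\qquad\Gamma(T_{\mu\circ b}f)\le C_n^2\|\mu\|_{\mathrm M}^2\,\Gamma(f).$$

*Proof.* A finite positive semidefinite matrix has the form $L(g,g')=\sum_r\overline{a_r(g)}a_r(g')$. For such a matrix,
$$\sum_{g,g'}L(g,g')f_g^*f_{g'}=\sum_r\Big|\sum_ga_r(g)f_g\Big|^2\ge0.$$
By Lemma 4, the kernels $K(\xi,\eta)$ and $\big(C_n^2\|\mu\|_{\mathrm M}^2-\overline{\mu(\xi)}\mu(\eta)\big)K(\xi,\eta)$ are positive semidefinite. Take $\xi=b(g)$ and $\eta=b(g')$, and use (4). ∎

## 5. The $L_p$ bound

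Fix an even integer $p=2q+2\ge4$. For centered self-adjoint polynomials $f,h$, put
$$I(f,h)=\int_0^\infty\tau\big(\Gamma(P_tf)\,(P_th)^{p-2}\big)\,dt.$$
The integrand is nonnegative and decays exponentially.

The first lemma is a form of the Hardy–Stein identity; compare [BBL]. Its proof is the two-point argument behind the Stroock–Varopoulos inequality. Related trace inequalities appear in [HT] and [JW].

**Lemma 6.** *For every centered self-adjoint polynomial $h$,*
$$p\,I(h,h)\le\|h\|_p^p\le p(p-1)\,I(h,h).$$

*Proof.* Since $P_th\to0$ as $t\to\infty$,
$$\|h\|_p^p=-\int_0^\infty\frac{d}{dt}\tau\big((P_th)^p\big)\,dt=p\int_0^\infty\tau\big((P_th)^{p-1}AP_th\big)\,dt.$$
So it suffices to show that every self-adjoint polynomial $x$ satisfies
$$\tau(\Gamma(x)x^{p-2})\le\tau(x^{p-1}Ax)\le(p-1)\,\tau(\Gamma(x)x^{p-2}).\tag{7}$$

Define linear functionals on $\mathbb R[u,v]$ by
$$L_t(u^rv^s)=\tau(x^rP_t(x^s)),\qquad L(u^rv^s)=\frac{d}{dt}\Big|_{t=0}L_t(u^rv^s)=-\tau(x^rA(x^s)).$$
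We claim that *$L(R)\ge0$ whenever $R\ge0$ on $\mathbb R^2$ and $R$ vanishes on the diagonal.*

The formula for $L_t$ makes sense for any self-adjoint $x\in M_N\otimes\mathcal LG$, and it is norm continuous in $x$. If $x=\sum_j\sigma_je_j$ has finite spectrum, with spectral projections $e_j$, then
$$L_t(R)=\sum_{j,l}R(\sigma_j,\sigma_l)\,\tau(e_jP_te_l)\ge0.$$
By norm approximation, $L_t(R)\ge0$ for our $x$ as well. Since $L_0(R)=\tau(R(x,x))=0$, the claim follows.

Now put
$$R_1=\tfrac12(u-v)(u^{p-1}-v^{p-1}),\qquad R_2=\tfrac14(u-v)^2(u^{p-2}+v^{p-2}).$$
By (1), $L$ is symmetric in $u$ and $v$. It vanishes on $u^p$ and $v^p$ because $A1=0$. Hence
$$L(R_1)=\tau(x^{p-1}Ax),\qquad L(R_2)=\tau(x^{p-1}Ax)-\tfrac12\tau(x^{p-2}A(x^2))=\tau(\Gamma(x)x^{p-2}).$$
By the claim, (7) follows from the scalar inequalities $R_2\le R_1\le(p-1)R_2$. The first holds because $p$ is even and
$$R_1-R_2=\tfrac14(u^2-v^2)(u^{p-2}-v^{p-2}).$$
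The second holds by convexity of $u\mapsto u^{p-2}$:
$$R_1=\tfrac{p-1}2(u-v)^2\int_0^1(su+(1-s)v)^{p-2}\,ds\le(p-1)R_2.\qquad∎$$

The key point is that the bound for $I(h,h)$, applied to a larger matrix, already controls $I(f,h)$ for unrelated $f$ and $h$.

**Lemma 7.** *For all centered self-adjoint polynomials $f,h$,*
$$I(f,h)\le2^{p-1}\|f\|_p^2\,\|h\|_p^{p-2}.$$

*Proof.* By homogeneity we may assume $\|f\|_p=\|h\|_p=1$. Let $e_{jl}$, $0\le j,l\le q+1$, be the matrix units of $M_{q+2}$. Put
$$Y=e_{01}\otimes f+\sum_{j=1}^qe_{j,j+1}\otimes h,\qquad
X=Y+Y^*=\begin{pmatrix}0&f&&&\\ f&0&h&&\\ &h&0&\ddots&\\ &&\ddots&\ddots&h\\ &&&h&0\end{pmatrix}.$$
Then $X$ is a centered self-adjoint polynomial with coefficients in $M_{(q+2)N}$.

Since $Y^*Y=\mathrm{diag}(0,f^2,h^2,\dots,h^2)$, we have $\|Y\|_p^p=1+q=p/2$. Thus $\|X\|_p^p\le2^{p-1}p$, and Lemma 6 gives $I(X,X)\le2^{p-1}$.

It remains to prove $I(f,h)\le I(X,X)$. We make two observations.

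First, formula (4) shows that $\Gamma$ is additive over the rows $e_{jj}X$ of $X$. Row $0$ is $e_{01}\otimes f$, so
$$\Gamma(X)=\sum_j\Gamma(e_{jj}X)\ge\Gamma(e_{01}\otimes f)=e_{11}\otimes\Gamma(f).$$

Second, there is only one path from $1$ to $q+1$ with $q$ steps of size $\pm1$. So $(X^q)_{1,q+1}=h^q$, and
$$(X^{2q})_{11}=\sum_j(X^q)_{1j}\big((X^q)_{1j}\big)^*\ge h^{2q}.$$

Since $X^{2q}\ge0$ and $\Gamma(f)\ge0$, these observations give
$$\tau\big(\Gamma(X)X^{2q}\big)\ge\tau\big(\Gamma(f)(X^{2q})_{11}\big)\ge\tau\big(\Gamma(f)h^{2q}\big).$$
The matrix $P_tX$ is built in the same way from $P_tf$ and $P_th$, so the same inequality holds for these three. Integrating in $t$ gives $I(X,X)\ge I(f,h)$. ∎

**Proof of Theorem 2(a).** Corollary 5 will play the role of Burkholder's differential subordination [B].

The hypothesis says that $m=\mu_1\circ b$ and $m^\dagger=\bar\mu_2\circ b$. Write $m=m'+im''$, where
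$$m'=\frac{m+m^\dagger}2,\qquad m''=\frac{m-m^\dagger}{2i}.$$
Both symbols are fixed by $\dagger$, and both have the form $\mu\circ b$ with $\|\mu\|_{\mathrm M}\le B$.

Let $T$ be $T_{m'}$ or $T_{m''}$, and let $f$ be a centered self-adjoint polynomial. By (2), $h=Tf$ is also centered and self-adjoint. Since $T$ commutes with $P_t$, Corollary 5 gives $\Gamma(P_th)\le(C_nB)^2\,\Gamma(P_tf)$. Lemmas 6 and 7 now yield
$$\|h\|_p^p\le p^2I(h,h)\le p^2(C_nB)^2\,I(f,h)\le p^2\,2^{p}(C_nB)^2\,\|f\|_p^2\,\|h\|_p^{p-2}.$$
Since $\|h\|_p$ is finite, we obtain
$$\|Tf\|_p\le p\,2^{p/2}C_nB\,\|f\|_p.$$

For an arbitrary polynomial $f$, the real and imaginary parts of $f-Ef$ are centered and have norm at most $2\|f\|_p$. Also $T_mE=m(e)E$. Hence
$$\|(T_m-m(e)E)f\|_p\le8p\,2^{p/2}C_nB\,\|f\|_p\qquad(p=4,6,8,\dots).$$
On $L_2$ the operator $T_m-m(e)E$ has norm at most $B$, by Plancherel. Riesz–Thorin interpolation gives all $2\le p<\infty$. The adjoint $T_{\bar m}$ satisfies the same hypotheses, so duality gives $1<p<2$. ∎

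## 6. The BMO bound

**Proof of Theorem 2(b).** As in [M], we compare variances. Put
$$V_t^P(f)=P_t|f|^2-|P_tf|^2,\qquad V_t^S(f)=S_t|f|^2-|S_tf|^2.$$
For a polynomial $f$, differentiating $s\mapsto P_{t-s}|P_sf|^2$ gives P.-A. Meyer's identity
$$V_t^P(f)=2\int_0^tP_{t-s}\Gamma(P_sf)\,ds.$$
By Corollary 5 and the positivity of $P_{t-s}$,
$$V_t^P(T_mf)\le(C_nB)^2\,V_t^P(f)\le(C_nB)^2\,P_t|f|^2.\tag{8}$$

Next we pass to the heat semigroup. For $y\in\mathbb R^n$ put $D_yf=\sum_ge^{i\langle b(g),y\rangle}f_g$. By (1),
$$P_tf=\int D_yf\,\rho_t(y)\,dy,\qquad P_t|f|^2=\int|D_yf|^2\rho_t(y)\,dy.$$
Therefore
$$V_t^P(f)=\frac12\iint|D_yf-D_zf|^2\,\rho_t(y)\rho_t(z)\,dy\,dz.\tag{9}$$
The same formula holds for $V_t^S$ with $\gamma_t$ in place of $\rho_t$. It shows in particular that the terms $f_g$ with $b(g)=0$, which [JMP1] discards in defining the space BMO, do not affect the seminorm.

The ratio $\gamma_1/\rho_1$ is bounded by a constant $d_n$, so $\gamma_{t^2}\le d_n\rho_t$ by scaling. Thus (9) gives $V^S_{t^2}\le d_n^2V_t^P$. Together with (8), this yields
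$$0\le V_{t^2}^S(T_mf)\le(d_nC_nB)^2\,P_t|f|^2.\tag{10}$$

Since $m$ is bounded, both expressions in (10) are continuous as functions of $f$ from $L_2$ to $L_1$. The positive cone of $L_1$ is closed, so (10) holds for all $f\in L_2$. For $f\in M_N\otimes\mathcal LG$ we have $P_t|f|^2\le\|f\|_\infty^2$, and hence
$$\|T_mf\|_{\mathrm{BMO}^c}\le d_nC_nB\,\|f\|_\infty.$$
Finally, $(T_mf)^*=T_{\bar\mu_2\circ b}(f^*)$ by (2), so the same argument bounds $\|(T_mf)^*\|_{\mathrm{BMO}^c}$. ∎

## 7. Remarks

**Schur multipliers.** Fix points $x_1,\dots,x_d\in\mathbb R^n$ and define $A(e_{jl})=|x_j-x_l|\,e_{jl}$ on $M_d$. Then $e^{-tA}$ is completely positive, and
$$\Gamma\Big(\sum_{j,l}a_{jl}\otimes e_{jl}\Big)=\sum_j\sum_{l,l'}K(x_l-x_j,\,x_{l'}-x_j)\;a_{jl}^*a_{jl'}\otimes e_{ll'}.$$
Let $M$ be a bounded symbol with $\|M(x,x+\cdot)\|_{\mathrm M}$ and $\|M(x+\cdot,x)\|_{\mathrm M}$ bounded uniformly in $x$. Lemma 4, applied for each fixed $j$, gives Corollary 5 for the Schur multipliers with symbols $M(x_j,x_l)$ and $\overline{M(x_l,x_j)}$. Section 5 then applies, with $E$ the block-diagonal projection onto the entries where $x_j=x_l$. This proves the Hörmander–Mikhlin–Schur bound of [CGPT, GPPR] for finite matrices, uniformly in the points.

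**Scope.** The constant in Theorem 2(a) grows exponentially in $p$, whereas BMO interpolation gives linear growth. The two statements in [JMP1] assert no rate. The separate Theorems B–D of [JMP1] and the Sobolev-type conditions of [JMP2] are not treated here.
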